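\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand\rr{\mathbb{R}}
\newcommand\gen{\mathfrak{g}}

\begin{document}

\title{Asymptotically locally hyperbolic spaces with mass below the critical Kottler mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge, Wang, Wu and Xia conjectured that a complete $n$-manifold with scalar curvature at least $-n(n-1)$ and hyperbolic conformal infinity has at least the mass of the critical Kottler black hole. We show that this is false in every dimension $n\ge3$. Every closed hyperbolic manifold with a reflection is the conformal infinity of a counterexample that has no boundary and no compact minimal hypersurface, and we give an explicit estimate for the gap. Counterexamples were previously known only for $n=3$, with a nearly degenerate surface at infinity. In ours the injectivity radius at infinity can be arbitrarily large, so no systolic condition can replace the topological hypothesis in the Penrose inequality of Lee and Neves.
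\end{abstract}

\section{Introduction}

The mass of an asymptotically locally hyperbolic $3$-manifold with scalar curvature $R\ge-6$ can be negative when the surface at infinity has genus $\gen\ge2$. D.~Lee and A.~Neves \cite{LN} proved a Penrose inequality in this setting. They deduced from it that the supremum $\bar m$ of the mass aspect satisfies
\begin{equation}\label{LN}
\bar m>-\frac1{3\sqrt3},
\end{equation}
provided that the boundary is an outermost minimal surface with a component of genus $\gen$. They pointed out that one would prefer to have no such hypothesis. This paper is about what happens without it, in all dimensions.

Throughout, $n\ge3$ and $(N,\hat g)$ is a closed connected hyperbolic manifold of dimension $n-1$. We use the mass of P.~Chru\'sciel and M.~Herzlich \cite{CH}, normalized as in \cite{GWWX}.

\begin{defin}
Let $V=\sqrt{r^2-1}$ and $b=V^{-2}dr^2+r^2\hat g$. A complete Riemannian manifold $(M^n,g)$, possibly with compact boundary, is \emph{asymptotically locally hyperbolic with conformal infinity $(N,\hat g)$} if the complement of a compact set is identified with $(r_1,\infty)\times N$ in such a way that
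\begin{itemize}
\item $e=g-b$ satisfies $|e|_b+|\nabla^be|_b=O(r^{-\tau})$ for some $\tau>n/2$;
\item $r\,(R+n(n-1))$ is integrable.
\end{itemize}
Its \emph{mass} is
\begin{equation}\label{mass}
m=\frac1{2(n-1)|N|}\lim_{r\to\infty}\int_{\{r\}\times N}\Big(V(\Div e-d\tr e)+(\tr e)\,dV-e(\nabla V,\cdot)\Big)(\nu).
\end{equation}
Here $|N|$ is the volume of $\hat g$, $\nu=V\partial_r$, and the integral is computed with $b$. The limit exists by \cite{CH}.
\end{defin}

\begin{defin}
The \emph{Kottler metric} of mass $m\in\rr$ is defined for large $r$ by
\[
g_m=\frac{dr^2}{r^2-1-2mr^{2-n}}+r^2\hat g .
\]
Let $P(r)=\frac12(r^n-r^{n-2})$. The \emph{critical radius} and the \emph{critical mass} are
\[
r_c=\sqrt{\frac{n-2}n},\qquad m_c=P(r_c)=\min_{r>0}P=-\frac{(n-2)^{(n-2)/2}}{n^{n/2}}.
\]
\end{defin}

\begin{remark}\leavevmode
\begin{itemize}
\item The metric $g_m$ has $R=-n(n-1)$. If $m>m_c$, it has a horizon at the largest solution of $P(r)=m$.
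\item If $m=m_c$, the horizon is replaced by an end asymptotic to the cylinder $dt^2+r_c^2\hat g$. This is the extremal hyperbolic black hole, which serves as the state of zero energy in the physics literature \cite{Bi,Em}.
\item If $m<m_c$, there is no horizon and $g_m$ is singular at $r=0$.
\item For $n=3$, the number $m_c$ is the constant in \eqref{LN}.
\end{itemize}
\end{remark}

Following the work of Chru\'sciel and W.~Simon \cite{CS}, Y.~Ge, G.~Wang, J.~Wu and C.~Xia \cite{GWWX} stated two conjectures for asymptotically locally hyperbolic manifolds with $R\ge-n(n-1)$. Their Conjecture~1 is the Penrose inequality
\begin{equation}\label{conj1}
m\ge P\Big(\big(|\partial M|/|N|\big)^{1/(n-1)}\Big)\qquad\text{if $\partial M$ is an outermost minimal hypersurface,}
\end{equation}
and their Conjecture~2 is the corresponding positive mass theorem
\begin{equation}\label{conj2}
m\ge m_c\qquad\text{if }\partial M=\emptyset .
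\end{equation}
They proved versions of both for graphs over Kottler spaces.

Our main theorem shows that a single symmetry of the conformal infinity makes \eqref{conj2} fail. A \emph{reflection} of $(N,\hat g)$ is an isometric involution $\iota$ whose fixed point set is a nonempty hypersurface $F$, called its \emph{mirror}. The mirror need not be connected, two-sided or separating. We write $|F|$ for its $(n-2)$-dimensional volume. We call a manifold \emph{horizonless} if its interior contains no closed immersed minimal hypersurface.

\begin{thm}[Mass below the critical mass]\label{main}
Let $n\ge3$, and let $(N^{n-1},\hat g)$ be a closed hyperbolic manifold with a reflection with mirror $F$. There is a manifold $M^n$ without boundary with the following properties.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, it carries a horizonless asymptotically locally hyperbolic metric with conformal infinity $(N,\hat g)$, with $R\ge-n(n-1)$, and with mass
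\begin{equation}\label{bound}
m<m_c\left(1+\Big(\frac{\pi\,|F|}{(n-1)\,|N|}\Big)^2\right)^{n/2}+\varepsilon .
\end{equation}
\item[(ii)] There is $m_1<m_c$ such that, for every $m>m_1$, it carries a complete horizonless metric with $R\ge-n(n-1)$ that equals $g_m$ outside a compact set.
\end{enumerate}
For all of these metrics, $R+n(n-1)$ has compact support and is not identically zero. If $n=3$ and $N$ is orientable, then $M$ is an open handlebody.
\end{thm}

Since $m_c<0$, the right side of \eqref{bound} is less than $m_c$ for small $\varepsilon$. For an orientable surface of genus $\gen$ with a mirror of total length $L$, the bound reads
\[
m<-\frac1{3\sqrt3}\Big(1+\frac{L^2}{64(\gen-1)^2}\Big)^{3/2}+\varepsilon .
\]
These surfaces are the real algebraic curves of genus at least two that have a real point. Part (ii) says that the singularity of a slightly subcritical Kottler metric can be replaced by a smooth core that satisfies the energy condition.

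\begin{cor}\label{arith}
The inequality \eqref{conj2} is false for every $n\ge3$. In fact, every closed arithmetic hyperbolic $(n-1)$-manifold of simplest type has finite covers, of arbitrarily large injectivity radius, to which Theorem~\ref{main} applies.
\end{cor}

\begin{proof}
Let $\Gamma_0$ be the fundamental group of such a manifold. By definition, $\Gamma_0$ is commensurable with the group $\Gamma$ of integral isometries of $\mathbb H^{n-1}$ associated with a diagonal quadratic form of signature $(n-1,1)$ over a totally real field, all of whose other conjugates are definite. The form $x_1^2+\dots+x_{n-1}^2-\sqrt2\,x_n^2$ gives closed examples in every dimension \cite{Bo}.

The group $\Gamma$ contains the reflection $\sigma$ that changes the sign of one spacelike coordinate. Fix a prime $p>2n$. By Selberg's lemma and residual finiteness, $\Gamma$ has torsion-free normal subgroups $\Gamma'$ of finite index, contained in $\Gamma_0$ and in the principal congruence subgroup of level $p$, for which $N=\Gamma'\backslash\mathbb H^{n-1}$ has arbitrarily large injectivity radius. The map $\sigma$ induces an involution $\iota$ of $N$ that has fixed points.

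A fixed point of $\iota$ lifts to a fixed point of some $\sigma'\in\Gamma'\sigma$. Since $(\sigma')^2\in\Gamma'$ and $\Gamma'$ acts freely, $\sigma'$ is an involution. Its trace is therefore an integer in $[-n,n]$, and it is congruent to $\tr\sigma=n-2$ modulo $p$. Hence $\tr\sigma'=n-2$, and $\sigma'$ is a reflection in a hyperplane. Thus $\iota$ is a reflection.
\end{proof}

The metrics in Theorem~\ref{main}(ii) have constant mass aspect. So \eqref{LN} also becomes false if the hypothesis on the boundary is replaced by any lower bound for the systole at infinity.

The model for results of this kind is the soliton of G.~Horowitz and R.~Myers \cite{HM}, which has flat conformal infinity and less mass than any Kottler black hole with that infinity. S.~Brendle and P.-K.~Hung \cite{BH} proved the corresponding sharp lower bound. For hyperbolic conformal infinity, the closest earlier work is that of Chru\'sciel, E.~Delay and R.~Wutte \cite{CDW} and of Chru\'sciel and Delay \cite{CD}. They glue three-dimensional Horowitz--Myers and Kottler metrics at infinity, and they obtain arbitrarily negative masses. In particular, \eqref{conj1} and \eqref{conj2} were already known to fail for $n=3$. Their conformal infinities are connected sums, and the mass is controlled in the limit in which the necks pinch. A closed hyperbolic manifold of dimension at least three is not a nontrivial connected sum and has no deformations, and we know of no earlier counterexample for $n\ge4$.

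For surfaces without symmetry we obtain a weaker statement: every mass above the critical one occurs without a horizon.

\begin{thm}[Arbitrary surfaces at infinity]\label{allsurfaces}
Let $(N,\hat g)$ be any closed orientable hyperbolic surface and let $m>-\frac1{3\sqrt3}$. There is a complete horizonless metric with $R\ge-6$ on an open handlebody that equals $g_m$ outside a compact set.
\end{thm}

To prove Theorem~\ref{main}, we fold $N$ along its mirror and regard it as the boundary of a thin lens around $N/\iota$. The shape is the one in the doubling construction of M.~Gromov and H.~B.~Lawson \cite{GL}, but we adjust the ambient metric so that the boundary is exactly isometric to $(N,\hat g)$. A lens with parameter $\delta$ has mean curvature at least $c\delta$, and it loses only $O(\delta^2)$ in scalar curvature. That loss is repaired by scaling the lens by a factor $r_0=r_c+O(\delta^2)$. Since $P'(r_c)=0$, this costs $O(\delta^4)$ in mass, while the mean curvature lowers the mass by a multiple of $\delta^2$. This gives (ii).

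For (i), we use the fact that the rim of the lens carries total mean curvature close to $\pi|F|$, however thin the lens is. The quasi-spherical metrics of R.~Bartnik \cite{Ba}, with a monotonicity formula of the type found by Y.~Shi and L.-F.~Tam \cite{ST}, turn this total into a bound for the mass.

\section{An application to vacuum data and the Penrose conjecture}

In the language of general relativity, the metrics of Theorem~\ref{main} are time-symmetric initial data containing matter of nonnegative energy density. The matter can be removed, and a black hole can be added.

\begin{thm}\label{application}
Let $(N^{n-1},\hat g)$ be a closed hyperbolic manifold with a reflection, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is an asymptotically locally hyperbolic manifold without boundary, with conformal infinity $(N,\hat g)$ and $R\equiv-n(n-1)$, whose mass satisfies \eqref{bound}.
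\item[(b)] If $3\le n\le7$, there is an asymptotically locally hyperbolic manifold with nonempty outermost minimal boundary, with conformal infinity $(N,\hat g)$ and $R\ge-n(n-1)$, whose mass satisfies \eqref{bound}. In particular \eqref{conj1} is false in these dimensions.
\end{enumerate}
\end{thm}

Here, as in \cite{LN}, \emph{outermost} means that no other compact minimal hypersurface separates the boundary from infinity. Our results leave several questions open.
\begin{itemize}
\item We do not determine the infimum of the mass, and we have no reason to think that \eqref{bound} is optimal.
\item We do not know whether masses below $m_c$ occur for every hyperbolic conformal infinity, even when $n=3$.
\item We do not show that the infimum is attained. A minimizer should be a static metric that plays the role of the Horowitz--Myers soliton.
\end{itemize}

\subsection{Proof of Theorem \ref{application}}

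Let $(M,g)$ be given by Theorem~\ref{main}(i), and let $m$ be its mass. The scalar curvature of $\tilde g=U^{4/(n-2)}g$ is
\begin{equation}\label{conformal}
\tilde R=U^{-\frac{n+2}{n-2}}\Big(RU-\tfrac{4(n-1)}{n-2}\Delta_gU\Big).
\end{equation}

For (a) we solve
\[
-\tfrac{4(n-1)}{n-2}\Delta_gU+RU+n(n-1)U^{\frac{n+2}{n-2}}=0 .
\]
The constant $1$ is a supersolution. Decrease the decay rate $\tau$ of $g$, if necessary, so that $n/2<\tau<n-1$. Since
\[
\Delta_gr^{-\tau}=\big(\tau(\tau-n+1)+o(1)\big)r^{-\tau},
\]
we can choose $r_2$ so that $\Delta_gr^{-\tau}\le0$ and $R=-n(n-1)$ on $\{r\ge r_2\}$. The function equal to $1-(r_2/r)^\tau$ on this set, and to zero elsewhere, is then a weak subsolution. The method of sub- and supersolutions, applied on an exhaustion of $M$, gives a smooth solution $U$ between the two. It is positive by the strong maximum principle.

The function $v=1-U$ is nonnegative, and both $v$ and $\Delta_gv$ are $O(r^{-\tau})$. Interior estimates give $|\nabla v|=O(r^{-\tau})$. Thus $\tilde g$ is asymptotically locally hyperbolic with $\tilde R=-n(n-1)$, and
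\[
\tilde g-b=e-\tfrac4{n-2}\,v\,b+O(r^{-2\tau}),
\]
with the same bound on the first derivatives of the error. The error does not contribute to \eqref{mass}, because $2\tau>n$. If $\bar v(r)$ denotes the average of $v$ over $\{r\}\times N$, it follows that
\[
\tilde m-m=\frac2{n-2}\lim_{r\to\infty}r^{n-1}V^3\frac d{dr}\Big(\frac{\bar v}V\Big).
\]
The function $\bar v/V$ is nonnegative and tends to zero, so its derivative is nonpositive along a sequence $r\to\infty$. Hence $\tilde m\le m$.

For (b), choose a small closed ball $B$, centered at a point $q$, on which $R>-n(n-1)$. Let $\mathcal G\ge0$ be the Dirichlet Green's function of $B$ with pole $q$, multiplied by a cutoff function that equals $1$ near $q$ and vanishes near $\partial B$. Set $U=1+\eta\,\mathcal G$. For small $\eta>0$, formula \eqref{conformal} gives
\[
\tilde R\ge-n(n-1)U^{-4/(n-2)}\ge-n(n-1)\qquad\text{on }M\smallsetminus\{q\}.
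\]
The metric is unchanged outside $B$. Since $\mathcal G$ is asymptotic to a multiple of $\operatorname{dist}(q,\cdot)^{2-n}$, very small geodesic spheres of $g$ about $q$ have negative $\tilde g$-mean curvature in the direction of infinity. The slices $\{r\}\times N$ have positive mean curvature for all large $r$.

For $3\le n\le7$, the region between two such barriers contains a smooth closed embedded minimal hypersurface that separates them and encloses every other one \cite{AEM,Ei}. By the maximum principle, no closed minimal hypersurface extends beyond the outer barrier. The exterior of this hypersurface is the required manifold. The right side of \eqref{conj1} is always at least $m_c$, so \eqref{conj1} fails when $\varepsilon$ is small.\qed

\section{Proof of Theorem \ref{main}}

Mean curvature is the divergence of the unit normal, and the normal always points towards infinity. For a metric $u^2dt^2+h_t$, the Gauss and Riccati equations give
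\begin{equation}\label{foliation}
R=R_{h_t}-\frac{2\Delta_{h_t}u}u-\frac2u\,\partial_tH-\frac n{n-1}H^2-|\mathring A|^2,
\end{equation}
where $H$ and $\mathring A$ are the trace and the trace-free part of the second fundamental form $\partial_th_t/2u$. From now on $\Delta$ is the Laplacian of $\hat g$.

The ends of our manifolds have the form
\begin{equation}\label{ansatz}
g=u^2dr^2+r^2\hat g,\qquad u^{-2}=r^2-1-2\mu r^{2-n}=2r^{2-n}\big(P(r)-\mu\big),
\end{equation}
where $\mu<P(r)$ is a function on $[r_0,\infty)\times N$. The slices are umbilic, with mean curvature $(n-1)/(ru)>0$, and \eqref{foliation} becomes
\begin{equation}\label{Rmu}
R+n(n-1)=\frac{2(n-1)}{r^{n-1}}\Big(\partial_r\mu-\frac{r^{n-3}}{n-1}\,\frac{\Delta u}u\Big).
\end{equation}
We need the following version of the results of Bartnik and Shi--Tam, which is proved in Section~\ref{extension}.

\begin{prop}\label{ext}
Let $r_0\ge r_c$, let $\varepsilon>0$, and let $w_0$ be a smooth positive function on $N$. There is an asymptotically locally hyperbolic metric of the form \eqref{ansatz} on $[r_0,\infty)\times N$ such that $u^{-1}=w_0$ at $r=r_0$ and
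\[
m\le P(r_0)-\frac12r_0^{n-2}\Big(\fint_Nw_0\Big)^2+\varepsilon .
\]
It satisfies $R\ge-n(n-1)$, with strict inequality at $r=r_0$ and equality for $r\ge r_0+1$.
\end{prop}

\subsection{A thin mean convex filling}

The reflection is used only in the next proposition.

\begin{prop}\label{lens}
Let $(N,\hat g)$ have a reflection $\iota$ with mirror $F$. There are constants $c,C>0$ such that, for all small $\delta>0$, there is a smooth compact horizonless Riemannian manifold $(\Omega^n,G_\delta)$ whose boundary is isometric to $(N,\hat g)$ and satisfies
\begin{equation}\label{lensbounds}
R_{G_\delta}\ge-(n-1)(n-2)-C\delta^2,\qquad H_\delta\ge c\delta,\qquad\int_NH_\delta\ge\pi|F|-C\delta .
\end{equation}
Here $H_\delta$ is the mean curvature of the boundary. The manifold $\Omega$ is an interval bundle over $N/\iota$ with its corners rounded.
\end{prop}

\begin{proof}
The quotient $S=N/\iota$ is a compact connected hyperbolic manifold with totally geodesic boundary $F$. Let $x$ be the distance to $F$. Fix $a>0$ so small that $(n-2)\tanh^2(5a)\le\frac12$ and that $\{x<5a\}$ is a collar in $S$. On this collar,
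\[
\hat g=dx^2+\cosh^2x\;g_F .
\]

\emph{Step 1: a superharmonic function.} We construct a smooth function $f$ on the interior of $S$ such that
\[
\Delta f<0,\qquad f=\log\tanh(x/2)\ \text{ on }\{x\le2a\}.
\]
Let $\chi(x)$ be smooth and nonincreasing, equal to $1$ on $[0,2a]$, positive on $[0,4a)$ and zero afterwards. Let $f_0(x)$ agree with $\log\tanh(x/2)$ for $x\le2a$ and satisfy $f_0'=\chi/\sinh x$. It extends to the rest of $S$ as a constant. On the collar,
\[
\Delta f_0=\frac{\chi'}{\sinh x}-\chi\,\frac{\cosh x}{\sinh^2x}\big(1-(n-2)\tanh^2x\big).
\]
So $\Delta f_0\le0$, with strict inequality on $\{x<4a\}$. Now solve $\Delta f_1=-1$ on $S$ with zero boundary values, and multiply $f_1$ by a cutoff function that vanishes on $\{x\le2a\}$ and equals $1$ on $\{x\ge3a\}$. Adding a small positive multiple of the result to $f_0$ gives $f$. By the minimum principle, $f\ge f(2a)$ on $\{x\ge2a\}$.

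\emph{Step 2: the thickness function and the metric.} For $0<\delta<a$, define $s(x)\ge\delta$ by
\[
\cosh s=\cosh\delta\,\cosh x .
\]
Then $s\le x+\delta$, and differentiation gives
\begin{equation}\label{unit}
(s')^2+\frac{\sinh^2\delta}{\sinh^2s}=1 .
\end{equation}
Fix a smooth function $\zeta:[0,2a]\to[0,1]$ that equals $1$ on $[0,a]$ and vanishes near $2a$. Define a function $\Theta$ on $S$ by
\begin{align*}
\Theta&=\sinh\delta\int_0^x\Big(\frac\zeta{\sinh s}+\frac{1-\zeta}{\sinh x}\Big)dx&&\text{on }\{x\le2a\},\\
\Theta&=\Theta(2a)+\sinh\delta\,\big(f-f(2a)\big)&&\text{on }\{x\ge2a\}.
\end{align*}
It is smooth, it vanishes on $F$, and it is positive in the interior. Set
\[
\gamma=\hat g-d\Theta\otimes d\Theta .
\]

On $[a,2a]$ we have $s=x+O(\delta^2)$ in every $C^k$ norm. Therefore, again in every $C^k$ norm,
\begin{equation}\label{far}
d\Theta=\delta\,df+O(\delta^3),\qquad\gamma=\hat g+O(\delta^2)\qquad\text{on }\{x\ge a\}.
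\end{equation}
On $\{x\le a\}$, equation \eqref{unit} shows that
\begin{equation}\label{near}
\gamma=ds^2+\frac{\cosh^2s}{\cosh^2\delta}\,g_F ,
\end{equation}
and the scalar curvature of this warped product is
\[
R_\gamma=-(n-1)(n-2)-(n-2)(n-3)\frac{\sinh^2\delta}{\cosh^2s}.
\]
Thus, for small $\delta$, the tensor $\gamma$ is a metric on the interior of $S$, and
\begin{equation}\label{Rgamma}
R_\gamma\ge-(n-1)(n-2)-C\delta^2 .
\end{equation}

Near $x=0$, the function $s$ extends to an even analytic function of $x$ with $s''(0)=\coth\delta>0$, and $\Theta$ extends to an odd analytic function with $\Theta'(0)=1$. Hence $\Theta^2$ is an analytic function of $s$ near $s=\delta$, where it has a simple zero. Let $S'$ be the manifold obtained from $S$ by using $s$ in place of $x$ as the collar coordinate near $F$, and then prolonging the collar slightly into $\{s<\delta\}$. By \eqref{near}, $\gamma$ is a smooth metric on $S'$. The function $\Theta^2$ extends smoothly to $S'$ and is negative on the part that was added.

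\emph{Step 3: the domain.} The double cover $N\smallsetminus F\to S\smallsetminus F$ is the unit sphere bundle of a flat Euclidean line bundle. Extend this bundle along the collar to a bundle $\mathcal L\to S'$. Its restriction to $F$ is the normal bundle of $F$ in $N$. The fiber coordinate $y$ is defined locally up to sign. We put
\[
G_\delta=\gamma+dy^2,\qquad\Omega=\{y^2\le\Theta^2\}\subset\mathcal L .
\]
The differential of $y^2-\Theta^2$ does not vanish on its zero set, so $\Omega$ is a smooth compact domain. The first inequality in \eqref{lensbounds} follows from \eqref{Rgamma}.

Send each point of $N\smallsetminus F$, regarded as a unit vector in $\mathcal L$, to $\Theta$ times that vector. Near $F$, in terms of a local signed distance $x$ and a point $z\in F$, this map is
\[
(x,z)\longmapsto(s,z,y)=\big(s(x),z,\Theta(x)\big).
\]
It therefore extends to a smooth bijection $N\to\partial\Omega$. It pulls $G_\delta$ back to $\gamma+d\Theta\otimes d\Theta=\hat g$, so it is an isometry.

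\emph{Step 4: the mean curvature.} Over $\{x\ge a\}$, the boundary consists locally of the graphs $y=\pm\Theta$. By \eqref{far},
\[
H_\delta=-\Div_\gamma\frac{\nabla^\gamma\Theta}{\sqrt{1+|d\Theta|_\gamma^2}}=-\delta\,\Delta f+O(\delta^3)\ge c\delta .
\]
Over $\{x\le a\}$, use \eqref{unit} to write $s'=\sin\psi$ and $\Theta'=\cos\psi=\sinh\delta/\sinh s$, with $\psi(0)=0$. The outward normal along the upper sheet is $-\cos\psi\,\partial_s+\sin\psi\,\partial_y$. The principal curvature in the $x$ direction is $\psi'=\cos\psi\coth s$. By \eqref{near}, the other $n-2$ principal curvatures equal $-\cos\psi\tanh s$. Since $s\le2a$ here,
\[
H_\delta=\psi'-(n-2)\frac{\sinh\delta}{\cosh s}=\frac{\sinh\delta\,\cosh s}{\sinh^2s}\big(1-(n-2)\tanh^2s\big)\ge c\delta .
\]
Each interior point of $S$ has two preimages in $N$, and the volume element of $\hat g$ on the collar is at least the product one. Hence
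\[
\int_NH_\delta\ge2|F|\int_0^aH_\delta\,dx\ge2|F|\big(\psi(a)-(n-2)\,a\sinh\delta\big).
\]
Since $\cos\psi(a)\le\sinh\delta/\sinh a$, we have $\psi(a)=\frac\pi2-O(\delta)$. This completes the proof of \eqref{lensbounds}.

\emph{Step 5: minimal hypersurfaces.} Suppose that $\Sigma$ is a closed immersed minimal hypersurface in the interior of $\Omega$. The local function $y$ has parallel gradient, so $\Delta_\Sigma y^2=2|\nabla^\Sigma y|^2$. Integrating over $\Sigma$ shows that $y$ is locally constant on $\Sigma$. The projection of $\Sigma$ to $S\smallsetminus F$ is then a local diffeomorphism, so its image is open and compact. This is impossible, because $S\smallsetminus F$ is connected and noncompact.
\end{proof}

\subsection{Attaching the end}

The next lemma is a variant of P.~Miao's smoothing of corners \cite{Mi}. We give the proof because we need to avoid both a loss of scalar curvature and the creation of minimal hypersurfaces.

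\begin{lem}\label{glue}
Let $(M_-,g_-)$ be compact and horizonless, with boundary $N$. Let $g_+$ be a metric on $M_+=[r_0,r_1]\times N$ or $M_+=[r_0,\infty)\times N$ for which all slices have positive mean curvature. Identify $\partial M_-$ with $\{r_0\}\times N$. Assume that along this hypersurface the induced metrics agree, the mean curvatures satisfy $H_-\ge H_+$, and both scalar curvatures exceed $-n(n-1)$.

Then the glued metric can be changed in an arbitrarily thin collar of $N$ so that it becomes smooth and horizonless and has $R>-n(n-1)$ in that collar.
\end{lem}

\begin{proof}
Let $t$ be the signed distance to $N$, positive in $M_+$. We use Fermi coordinates to define the smooth structure. Near $N$ the glued metric is $dt^2+h_t$, where $h_t$ is continuous in $t$ and smooth up to $t=0$ from either side. Fix $\ell_0>0$ and $\kappa>0$ so that $H\ge\kappa$ and $R\ge-n(n-1)+\kappa$ for $0<|t|\le2\ell_0$.

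Let $J_\lambda$ denote convolution in $t$ with a nonnegative mollifier of width $\lambda$. Let $\tilde h$ be the conformal multiple of $J_\lambda h$ determined by
\[
\log\det\tilde h=J_\lambda\log\det h ,
\]
where determinants are taken relative to $h_0$. We estimate each term of \eqref{foliation} for the metric $dt^2+\tilde h_t$ on $\{|t|\le\ell_0\}$, as $\lambda\to0$.
\begin{itemize}
\item The metrics $\tilde h$ converge to $h$ uniformly, together with all derivatives tangent to $N$. So $R_{\tilde h_t}=J_\lambda R_{h_t}+o(1)$.
\item Since $H=\frac12\partial_t\log\det h$, we have $\tilde H=J_\lambda H\ge\kappa$. Jensen's inequality gives $\tilde H^2\le J_\lambda(H^2)$.
\item The jump of $H$ at $t=0$ is $H_+-H_-\le0$. So $\partial_t\tilde H\le J_\lambda(\partial_tH)$, where $\partial_tH$ is the classical derivative on $\{t\ne0\}$.
\item The shape operator of $\tilde h$ differs from $\frac12(J_\lambda h)^{-1}J_\lambda\partial_th$ by a multiple of the identity. Since $h$ is Lipschitz, its trace-free part is $J_\lambda\mathring A+O(\lambda)$. The squared norm of this is at most $J_\lambda(|\mathring A|^2)+O(\lambda)$.
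\end{itemize}
It follows that $\tilde R\ge J_\lambda R-o(1)>-n(n-1)$ for small $\lambda$.

Now fix $0<\ell<\ell_0$. On $\{\ell/2\le|t|\le\ell\}$ the convergence of $\tilde h$ to $h$ is smooth, so we may interpolate between them there with a fixed cutoff function. For small $\lambda$ the resulting metric is smooth and is unchanged outside $\{|t|<\ell\}$. It satisfies $R>-n(n-1)$ on $\{|t|\le\ell_0\}$, and the level sets of $t$ in this region have positive mean curvature.

Suppose that $\Sigma$ is a closed minimal hypersurface for the new metric. If $\Sigma$ meets $M_+$, the maximum principle shows that the largest value of $r$ on $\Sigma\cap M_+$ can be attained only where $t\le\ell$. So $r\le r_0+C\ell$ on $\Sigma\cap M_+$, and therefore $t\le C'\ell$ there, with constants independent of $\ell$. Choose $\ell$ so that $C'\ell<\ell_0$. The maximum principle for the level sets of $t$ now shows that $\Sigma$ lies in $\{t<-\ell_0\}\subset M_-$. The metric is unchanged there, and we have a contradiction.
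\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Omega,G_\delta)$ and $c,C$ be as in Proposition~\ref{lens}. The metric $r_0^2G_\delta$ induces $r_0^2\hat g$ on the boundary, and its mean curvature there is $H_\delta/r_0$. Since $n(n-1)r_c^2=(n-1)(n-2)$, its scalar curvature exceeds $-n(n-1)$ whenever
\begin{equation}\label{scale}
r_0^2\ge r_c^2+C\delta^2 .
\end{equation}
In both parts, $M=\Omega\cup([r_0,\infty)\times N)$.

To prove (i), set
\[
w=\frac{\pi|F|}{(n-1)|N|},\qquad r_0=r_c\sqrt{1+w^2}.
\]
Then \eqref{scale} holds for small $\delta$. Apply Proposition~\ref{ext} with $w_0=H_\delta/(n-1)$ and with $\varepsilon/2$ in place of $\varepsilon$. The initial slice of the resulting end has mean curvature $(n-1)w_0/r_0=H_\delta/r_0$. So Lemma~\ref{glue} produces a smooth horizonless metric on $M$ with $R\ge-n(n-1)$. By \eqref{lensbounds} we have $\fint_Nw_0\ge w-O(\delta)$, and hence
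\[
m\le\tfrac12r_0^{n-2}\big(r_0^2-1-w^2\big)+O(\delta)+\frac\varepsilon2=m_c(1+w^2)^{n/2}+O(\delta)+\frac\varepsilon2 .
\]
This gives \eqref{bound} for small $\delta$.

To prove (ii), choose $r_0$ so that equality holds in \eqref{scale}. Since $P'(r_c)=0$, we have $P(r_0)=m_c+O(\delta^4)$. We can therefore fix $\delta$ so small that
\[
m_1:=P(r_0)-\frac12r_0^{n-2}\Big(\frac{c\delta}{n-1}\Big)^2<m_c .
\]
Let $m>m_1$. On $[r_0,\infty)$ the function $P$ increases to infinity. So there is a smooth nondecreasing function $\mu(r)<P(r)$ with $\mu(r_0)=m_1$, with $\mu'(r_0)>0$, and with $\mu=m$ for large $r$. The metric \eqref{ansatz} equals $g_m$ for large $r$. By \eqref{Rmu}, it has $R\ge-n(n-1)$, with strict inequality at $r_0$. Its initial slice has mean curvature $c\delta/r_0\le H_\delta/r_0$, so Lemma~\ref{glue} applies again.

In both cases $R+n(n-1)$ is positive on $\Omega$ and vanishes for large $r$. Finally, if $N$ is an orientable surface, then $\iota$ reverses orientation and $\mathcal L$ is the orientation bundle of $N/\iota$. So $\Omega$ is an orientable interval bundle over a compact surface with nonempty boundary, which is a handlebody.
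\end{proof}

\begin{proof}[Proof of Theorem \ref{allsurfaces}]
We change the conformal structure slowly along a collar, as C.~Mantoulidis and R.~Schoen do for spheres in \cite{MS}. Let $\hat g_0$ be a hyperbolic metric on $N$ with a reflection, obtained for example by doubling a planar surface with geodesic boundary. Join $\hat g_0$ to $\hat g$ by a smooth path $\hat g_t$ of hyperbolic metrics, $0\le t\le1$. They all have the same area. By Moser's theorem we may pull them back by an isotopy so that they all have the same area form. Then $\hat g_1$ is still isometric to $\hat g$.

Choose $r_c<r_0<r_1$ with $P(r_1)<m$, and fix $\delta$ so that \eqref{scale} holds for the filling $(\Omega,G_\delta)$ of $\hat g_0$. On $[0,1]\times N$ consider
\[
T^2dt^2+\varrho(t)^2\hat g_t,\qquad\varrho(t)=r_0^{1-t}r_1^t .
\]
The slices have mean curvature $H_T=2T^{-1}\log(r_1/r_0)>0$. By \eqref{foliation}, the scalar curvature is $-2\varrho^{-2}+O(T^{-2})$. For large $T$ this exceeds $-6$, and also $H_T\le c\delta/r_0$. Lemma~\ref{glue} then attaches the collar to $(\Omega,r_0^2G_\delta)$.

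Next choose a smooth nondecreasing function $\mu(r)<P(r)$ on $[r_1,\infty)$ with
\[
\mu(r_1)=P(r_1)-\tfrac18r_1^3H_T^2,\qquad\mu'(r_1)>0,\qquad\mu=m\ \text{ for large }r .
\]
The metric \eqref{ansatz}, with $\hat g_1$ in place of $\hat g$, has $R\ge-6$, with strict inequality at $r_1$. Its initial slice has mean curvature $H_T$. A second application of Lemma~\ref{glue} completes the proof.
\end{proof}

\section{The extensions of Bartnik and Shi--Tam: Proof of Proposition \ref{ext}}\label{extension}

We follow the method of \cite{Ba,ST}. The slices now have negative scalar curvature, and the hypothesis $r_0\ge r_c$ takes the place of positivity. It is used through the fact that $P'\ge0$ on $[r_0,\infty)$.

Fix a smooth function $\phi\ge0$ on $[r_0,\infty)$ that is positive at $r_0$, vanishes for $r\ge r_0+1$, and has integral $1$. Let
\[
0<\eta\le\eta_0:=\tfrac14r_0^{n-2}\min_Nw_0^2 .
\]
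With $u$ and $\mu$ related by \eqref{ansatz}, consider the problem
\begin{equation}\label{flow}
\partial_r\mu=\frac{r^{n-3}}{n-1}\,\frac{\Delta u}u+\eta\phi,\qquad\mu(r_0,\cdot)=\mu_0:=P(r_0)-\tfrac12r_0^{n-2}w_0^2 .
\end{equation}
A solution has $u^{-1}=w_0$ at $r_0$. By \eqref{Rmu}, it also has the scalar curvature required in Proposition~\ref{ext}.

\begin{lem}\label{existence}
Problem \eqref{flow} has a smooth solution on $[r_0,\infty)\times N$, and $ru$ lies between two positive constants that do not depend on $\eta$. As $r\to\infty$, the function $\mu$ converges uniformly to a function $\mu_\infty$. The metric \eqref{ansatz} is asymptotically locally hyperbolic, and its mass is $\fint_N\mu_\infty$.
\end{lem}

\begin{proof}
Put $z=ru$, so that $z^{-2}=2r^{-n}(P(r)-\mu)$. In the variable $t=-1/(2r^2)$, equation \eqref{flow} reads
\begin{equation}\label{parabolic}
(n-1)\,\partial_t\mu=\Div(z^2\nabla\mu)+r^{-n}z^4|\nabla\mu|^2+(n-1)\,\eta\,r^3\phi ,
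\end{equation}
where the spatial operations are those of $\hat g$. This equation is parabolic as long as $\mu<P(r)$, so it has a solution for a short time. The maximum principle applied to \eqref{flow} gives
\[
\min\mu_0\le\mu\le\max\mu_0+\eta\le P(r_0)-\eta_0 .
\]
Since $P$ is nondecreasing and $2r^{-n}P\to1$, these inequalities bound $z$ above and below by positive constants, uniformly in $r$ and $\eta$.

So \eqref{parabolic} is uniformly parabolic on the bounded interval $-1/(2r_0^2)\le t<0$. It has a bounded solution and quadratic growth in the gradient. Its coefficients are smooth in $\mu$ and Lipschitz in $t$ up to $t=0$. The standard estimates for quasilinear equations in divergence form \cite[Chapter~V]{LSU}, followed by the Schauder estimates, show that the solution exists on the whole interval and that all of its spatial derivatives are bounded. The equation then gives $\partial_r\mu=O(r^{-3})$. Hence $\mu$ converges uniformly and $z\to1$.

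We have
\[
e=g-b=\lambda\,V^{-2}dr^2,\qquad\lambda=u^2V^2-1=2\mu z^2r^{-n},
\]
so $|e|_b+|\nabla^be|_b=O(r^{-n})$. For a tensor of this form, the last two terms in the integrand of \eqref{mass} cancel, and $(\Div e-d\tr e)(\nu)=(n-1)\lambda V/r$. Therefore
\[
m=\lim_{r\to\infty}\frac12\,r^{n-2}V^2\fint_N\lambda=\fint_N\mu_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
It remains to estimate the mass. Let $\xi=r^{(n-2)/2}u^{-1}$, so that $\xi^2=2(P-\mu)$, and define
\[
\mathcal M(r)=P(r)-\frac12\Big(\fint_N\xi\Big)^2 .
\]
By \eqref{flow},
\[
\partial_r\xi=\frac{P'-\partial_r\mu}\xi=\frac{P'-\eta\phi}\xi-\frac{r^{(n-4)/2}}{n-1}\,\Delta u .
\]
The last term has average zero. Consequently
\[
\mathcal M'=P'-(P'-\eta\phi)\fint_N\xi\,\fint_N\xi^{-1}.
\]
The product of the two averages is at least $1$ by the Cauchy--Schwarz inequality. By Lemma~\ref{existence}, it is at most a constant $C$ that does not depend on $\eta$. Since $P'\ge0$, we obtain $\mathcal M'\le C\eta\phi$.

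Next,
\[
\mathcal M-\fint_N\mu=\frac12\left(\fint_N\xi^2-\Big(\fint_N\xi\Big)^2\right).
\]
The oscillation of $\xi^2$ over $N$ is bounded and $\xi\to\infty$ uniformly, so the oscillation of $\xi$ tends to zero. Hence $\mathcal M(r)\to\fint_N\mu_\infty=m$, and
\[
m\le\mathcal M(r_0)+C\eta=P(r_0)-\frac12r_0^{n-2}\Big(\fint_Nw_0\Big)^2+C\eta .
\]
The proposition follows by taking $\eta$ small.
\end{proof}

\end{document}
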